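\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of Lusin approximation in step 2]{A short proof of Lusin approximation for horizontal curves in step 2 Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Donne and Speight proved that an absolutely continuous horizontal curve in a Carnot group of step 2 agrees, together with its derivative, with a $C^1$ horizontal curve off a set of arbitrarily small measure. We give a short, self-contained proof that works directly in any step 2 group. The horizontal component is approximated as in Euclidean space, and the resulting errors in area are removed by adding small loops, found by counting dimensions.
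\end{abstract}
\maketitle

\section{Introduction}

The geometry of a Carnot group (Definition \ref{Carnot}) is determined by its horizontal curves (Definition \ref{horizontal}), whose velocities are confined to the first layer of the Lie algebra. In Euclidean space, an absolutely continuous curve can be made $C^1$ by changing it on a set of small measure \cite{EG92}. Such a change usually destroys horizontality, which leads to the following notion from \cite{LS16}.

\begin{definition}
A Carnot group $\mathbb{G}$ \emph{admits Lusin approximation for horizontal curves} if, for each absolutely continuous horizontal curve $\gamma\colon [0,1]\to \mathbb{G}$ and each $\varepsilon>0$, some $C^1$ horizontal curve $\Gamma\colon [0,1]\to \mathbb{G}$ satisfies
\[\mathcal{L}^{1} \{t\in [0,1] \colon \Gamma(t)\neq \gamma(t) \mbox{ or }\Gamma'(t)\neq \gamma'(t)\}<\varepsilon.\]
\end{definition}

Speight \cite{Spe16} showed that the Heisenberg groups have this property and that the Engel group, of step 3, does not. Le Donne and Speight \cite{LS16} then proved the following.

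\begin{theorem}[Le Donne--Speight]\label{main}
Every Carnot group of step 2 admits Lusin approximation for horizontal curves.
\end{theorem}

Their proof first treats free groups. In each gap of a large compact set it normalizes the curve by an automorphism and concatenates explicit arcs, with three cases depending on the vertical coordinate and on the speed. Other groups are then reached through homomorphisms.

A second proof is due to Juillet and Sigalotti \cite{JS17}. They characterize the groups in which horizontal curves have $C^1$ Whitney extensions by an openness property of the endpoint map, called pliability. They verify pliability in step 2 by results from control theory, and they derive Lusin approximation from Whitney extension. Sacchelli and Sigalotti \cite{SS18} extended this approach to sub-Riemannian manifolds. Pliability in step 2 also follows from Morbidelli's openness theorem for multiexponential maps \cite{Mor20}, by work of Jean, Sigalotti and Socionovo \cite{JSS26}.

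In this article we prove Theorem \ref{main} from the group law and the classical theorems of Lusin, Egorov and Lebesgue. A horizontal curve is determined by its starting point and its projection $x$ to the first layer, since its vertical component records the area swept out by $x$. We first ignore the vertical component and replace $x$ by a $C^1$ curve $y$ which agrees with it on a large compact set. Across a gap of length $h$ this changes the area by $o(h^2)$ (Lemma \ref{euclidean}). We then show that the area of \emph{any} curve, on an interval of length $h$, can be changed by any amount $Z$ by adding a loop of speed at most $C\sqrt{|Z|}/h$ (Lemma \ref{loop}). The loops needed to repair $y$ therefore tend to zero in $C^1$, and we can add them all.

The simplification comes from Lemma \ref{loop}. For a nonzero test function $g$, the plane loop $(g',g)$ encloses the area $\int (g')^2>0$, and finitely many linear conditions on $g$ ensure that this area just adds to that of the given curve. The constant $C$ is then independent of the curve. Consequently the direction and speed of the curve play no role, and we need no free groups, no case distinctions, no open mapping theorem and no compactness argument over directions. Since the loops are added to a curve that is already $C^1$, there are no velocities to match, and the regularity of the result follows from uniform convergence.

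Several ideas are taken from earlier work. Working in the gaps of a compact set of uniform Lebesgue points, and fixing one vertical coordinate at a time, follow \cite{Spe16, LS16}. One of the cases in \cite{LS16} already uses a loop orthogonal to a constant velocity. Extending the horizontal component first, and perturbing it afterwards to correct the area, is the strategy used by Pinamonti, Speight and Zimmerman \cite{PSZ19} for $C^m$ Whitney extension in the Heisenberg group (for $m=1$ see \cite{Zim18}). Shibahara \cite{Shi23} carried it over to free groups of step 2, using discretization and linear algebra to correct one area without disturbing others. That construction, designed for the more delicate $C^m$ problem, is the closest predecessor of Lemma \ref{loop} that we know. Finally, removing a linear term by passing to a subspace of finite codimension, on which a quadratic term still has a sign, is familiar from the proof of the Goh condition \cite[Chapter 20]{AS04}.

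\section{Preliminaries}

This section fixes notation and records the one identity for areas that we need.

\subsection{Carnot groups of step 2}

\begin{definition}\label{Carnot}
A connected, simply connected Lie group $\mathbb{G}$ is a \emph{Carnot group of step 2} if its Lie algebra of left-invariant vector fields splits as $V_1\oplus V_2$, with $[V_1,V_1]=V_2\neq 0$ and $[V_1,V_2]=0$.
\end{definition}

\begin{definition}\label{horizontal}
We call an absolutely continuous curve $\gamma$ in $\mathbb{G}$ \emph{horizontal} if $\gamma'(t)\in\{X(\gamma(t))\colon X\in V_1\}$ for almost every $t$.
\end{definition}

The exponential map is a diffeomorphism from $V_1\oplus V_2$ onto $\mathbb{G}$, and in these coordinates the Baker--Campbell--Hausdorff formula \cite{BLU07} reads
\[(x,z)\cdot(\tilde x,\tilde z)=\big(x+\tilde x,\ z+\tilde z+\tfrac12[x,\tilde x]\big).\]
The value of $X\in V_1$ at the point $(x,z)$ is therefore $(X,\frac12[x,X])$. Hence an absolutely continuous curve $\gamma=(x,z)$ is horizontal exactly when
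\begin{equation}\label{lift}
z'=\tfrac12[x,x']
\end{equation}
almost everywhere.

We fix Euclidean norms on $V_1$ and $V_2$ and put $r=\dim V_1$. The letter $C$ stands for constants depending only on $\mathbb{G}$ and these norms.

\subsection{Area}

For a bounded open interval $I$ and an absolutely continuous curve $y\colon \overline{I}\to V_1$, define the \emph{area} of $y$ by
\[A_I(y)=\frac12\int_I[y,y']\in V_2.\]
If $\varphi\colon \overline{I}\to V_1$ is absolutely continuous and vanishes at both endpoints, then $\int_I[y,\varphi']=\int_I[\varphi,y']$ by integration by parts and antisymmetry. Thus
\begin{equation}\label{expand}
A_I(y+\varphi)-A_I(y)=\int_I[\varphi,y']+\frac12\int_I[\varphi,\varphi'].
\end{equation}

\section{Lusin approximation in Carnot groups of step 2}

We now prove Theorem \ref{main}. Let $\gamma=(x,z)\colon[0,1]\to\mathbb{G}$ be absolutely continuous and horizontal, and let $\varepsilon>0$. We choose a compact set, modify $x$ in its gaps, and lift the result to $\mathbb{G}$.

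\subsection{A large compact set}

By Lusin's theorem, there is a continuous map $v\colon[0,1]\to V_1$ equal to $x'$ outside a set of measure less than $\varepsilon/2$. Extend $|x'-v|$ by zero outside $[0,1]$. By Lebesgue's differentiation theorem, at almost every $t$ with $x'(t)=v(t)$ we have
\[\sup_{0<h<1/n}\ \frac1h\int_t^{t+h}|x'-v|\longrightarrow 0 \qquad\mbox{as }n\to\infty.\]
Egorov's theorem and inner regularity give a compact set $K\subset(0,1)$ with $\mathcal{L}^1([0,1]\setminus K)<\varepsilon$ on which this convergence is uniform, and such that
\begin{equation}\label{onK}
\gamma' \mbox{ exists},\quad x'=v \quad\mbox{and}\quad z'=\tfrac12[x,x'] \qquad\mbox{at every point of }K.
\end{equation}

Call the components $I_1,I_2,\ldots$ of $(0,1)\setminus K$ the \emph{gaps}, and let $h_l$ be the length of $I_l$. Limits below are taken as $l\to\infty$. If there are only finitely many gaps, then all sums are finite and the statements about limits can be ignored. Since $h_l\to0$ and all gaps but one have their left endpoint in $K$, the uniform convergence gives
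\begin{equation}\label{small}
\int_{I_l}|x'-v|=o(h_l).
\end{equation}

We will use each of the following observations twice.
\begin{enumerate}
\item[(a)] If $f_l$ is continuous on $[0,1]$, vanishes outside $I_l$, and $\|f_l\|_\infty\to0$, then $\sum_l f_l$ converges uniformly. This holds because the gaps are disjoint.
\item[(b)] If $F$ is absolutely continuous on $[0,1]$, $F(0)=0$, $F'=0$ on $K$, and $\int_{I_l}F'=0$ for all $l$, then $F(t)=0$ for all $t\in K\cup\{1\}$. This holds because $(0,t)\setminus K$ is a union of gaps.
\end{enumerate}

\subsection{Correcting the area in the gaps}

We begin with a Euclidean approximation of $x$, keeping track of the error in area.

\begin{lemma}\label{euclidean}
There is a $C^1$ curve $y\colon[0,1]\to V_1$ with $y=x$ and $y'=x'$ on $K$, such that
\[Z_l:=A_{I_l}(x)-A_{I_l}(y)=o(h_l^2).\]
\end{lemma}

\begin{proof}
Let $\tau_l$ be the tent function with base $I_l$ and height $2/h_l$, so that $\int\tau_l=1$. Put $w_l=\tau_l\int_{I_l}(x'-v)$. Then $\|w_l\|_\infty\to0$ by \eqref{small}, so by (a) the curve
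\[y(t)=x(0)+\int_0^t\Big(v+\sum_l w_l\Big)\]
is $C^1$, with $y'=v=x'$ on $K$. The difference $\varphi=x-y$ satisfies $\int_{I_l}\varphi'=0$ for all $l$. By (b) it vanishes on $K\cup\{0,1\}$, and in particular at the endpoints of every gap. Therefore
\[\sup_{I_l}|\varphi|\leq\int_{I_l}|\varphi'|\leq 2\int_{I_l}|x'-v|=o(h_l).\]
As $y'$ is bounded, \eqref{expand} gives
\[|Z_l|\leq C\sup_{I_l}|\varphi|\int_{I_l}\big(|y'|+|\varphi'|\big)=o(h_l)\cdot O(h_l).\qedhere\]
\end{proof}

The next lemma removes these errors. Its constant does not depend on the curve.

\begin{lemma}\label{loop}
Let $I$ be an open interval of length $h$, let $y\colon\overline{I}\to V_1$ be a $C^1$ curve, and let $Z\in V_2$. Then there is $\varphi\in C_c^\infty(I;V_1)$ such that
\[A_I(y+\varphi)=A_I(y)+Z \qquad\mbox{and}\qquad \|\varphi'\|_\infty\leq C\sqrt{|Z|}/h.\]
\end{lemma}

\begin{proof}
An increasing affine change of parameter preserves areas, so we may take $I=(0,1)$. Independently of $y$ and $Z$, fix a subspace $E\subset C_c^\infty(I;\mathbb{R})$ of dimension $2r+1$, and a basis of $V_2=[V_1,V_1]$ of the form $[X_1,Y_1],\ldots,[X_m,Y_m]$ with $X_j,Y_j\in V_1$.

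Suppose first that $Z=\lambda[X,Y]$, where $(X,Y)$ is one of the pairs $(X_j,Y_j)$. Exchanging $X$ and $Y$ if necessary, we have $\lambda\geq0$. The conditions
\begin{equation}\label{orthogonal}
\int_I g\,y'=0,\qquad \int_I g'\,y'=0
\end{equation}
are $2r$ homogeneous linear equations for $g\in E$, so they have a nonzero solution. Multiply it by a scalar so that $\int_I(g')^2=\lambda$, and put
\[\varphi=g'X+gY.\]
By \eqref{orthogonal} we have $\int_I[\varphi,y']=0$. Hence \eqref{expand} and integration by parts give
\[A_I(y+\varphi)-A_I(y)=\frac12\int_I\big((g')^2-gg''\big)\,[X,Y]=\lambda[X,Y]=Z.\]
Since all norms on the fixed finite-dimensional space $E$ are equivalent,
\[\|\varphi'\|_\infty\leq C\big(\|g''\|_\infty+\|g'\|_\infty\big)\leq C\|g'\|_{L^2}=C\sqrt{\lambda}.\]

In general, write $Z=\sum_{j=1}^m\lambda_j[X_j,Y_j]$, where $|\lambda_j|\leq C|Z|$. For $j=1,\ldots,m$ in turn, obtain $\varphi_j$ by applying the above to the curve $y+\varphi_1+\dots+\varphi_{j-1}$ and the vector $\lambda_j[X_j,Y_j]$. Then $\varphi=\varphi_1+\dots+\varphi_m$ has the required properties.
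\end{proof}

\subsection{The approximating horizontal curve}

Take $y$ and $Z_l$ from Lemma \ref{euclidean}. Let $\varphi_l$ be given by Lemma \ref{loop} for $I_l$, $y$ and $Z_l$, and extend it by zero to $[0,1]$. Define $\Gamma=(\xi,\zeta)\colon[0,1]\to\mathbb{G}$ by
\[\xi=y+\sum_l\varphi_l,\qquad \zeta(t)=z(0)+\frac12\int_0^t[\xi,\xi'].\]

\begin{proposition}\label{final}
The curve $\Gamma$ is $C^1$ and horizontal, and it satisfies $\Gamma=\gamma$ and $\Gamma'=\gamma'$ on $K$.
\end{proposition}

\begin{proof}
We have
\[\|\varphi_l\|_\infty\leq\|\varphi_l'\|_\infty\leq C\sqrt{|Z_l|}/h_l\to0.\]
By (a), both $\sum_l\varphi_l$ and $\sum_l\varphi_l'$ converge uniformly. So $\xi$ is $C^1$, with $\xi=y=x$ and $\xi'=y'=x'$ on $K$. It follows that $\Gamma$ is $C^1$, and it is horizontal by \eqref{lift}.

On $K$ we have $\zeta'=\frac12[x,x']=z'$ by \eqref{onK}. On each gap,
\[\int_{I_l}\zeta'=A_{I_l}(y+\varphi_l)=A_{I_l}(y)+Z_l=A_{I_l}(x)=\int_{I_l}z'.\]
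Applying (b) to $\zeta-z$ shows that $\zeta=z$ on $K$.
\end{proof}

Since $\mathcal{L}^1([0,1]\setminus K)<\varepsilon$, Proposition \ref{final} completes the proof of Theorem \ref{main}.

\end{document}
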